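\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\amG}{\mathscr G}
\newcommand{\vep}{\varepsilon}
\newcommand{\twA}{{}^2\!A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title[Curtis-Tits and Phan amalgams]{Classification of Curtis-Tits and Phan amalgams with arbitrary diagram}
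\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypothesis of $3$-sphericity from the classification of non-collapsing Curtis-Tits and Phan amalgams over $\FF_q$. For $q\ge4$ the classification is complete, except for Curtis-Tits amalgams over $\FF_5$ whose diagram is complete multipartite with three to seven parts. Amalgams with compatible tori are described by the loops of the diagram, and none of them collapses. In characteristic $2$ there are no others. In odd characteristic there is also a finite exotic family, of rank at most $28$, whose members occur in $8$-dimensional spin groups.
\end{abstract}
\maketitle

\section{Introduction}
The theorems of Curtis-Tits and Phan~\cite{Cur,Pha} recognize a group of Lie type from its subgroups of rank $1$ and $2$. The isomorphism types of these subgroups are recorded in a diagram. To apply the theorems one must know in how many ways the subgroups can be glued together, and which of the resulting amalgams occur in a non-trivial group.

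Following work of Bennett and Shpectorov~\cite{BS}, Gramlich~\cite{Gra}, Dunlap~\cite{Dun}, and Blok and Hoffman~\cite{BH1}, the first question was answered by Blok, Hoffman and Shpectorov~\cite{BHS} for all $3$-spherical diagrams with edges of type $A_2$, $C_2$ and $\twA_3$. Blok and Hoffman~\cite{BH2,BH3} constructed completions of these amalgams. The hypothesis of $3$-sphericity forbids triangles, and it forbids two multiple edges at one vertex. It is used to prove that the tori (or pairs of root groups) which the various edges distinguish in a vertex group all coincide. This condition is called property (D), or the existence of a weak system of fundamental root groups.

In this paper we keep the rank-$2$ groups of~\cite{BHS} and allow any finite connected diagram. First we classify the amalgams with property (D); for the precise statement see Theorems~\ref{thm:D} and~\ref{thm:exist}.

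\begin{mainthm}\label{A}
Let $q$ be a prime power and let $\Gamma$ be a diagram over $\FF_q$ of homotopy rank $r$. Every Curtis-Tits or Phan amalgam with diagram $\Gamma$ and property (D) is non-collapsing. The type preserving isomorphism classes of these amalgams correspond to the elements of $\Aut(\FF_{q^2})^r$ in the Phan case. In the Curtis-Tits case they correspond to the elements of $\prod_{s=1}^r(\Aut(k_s)\times\ZZ/2\ZZ)$, for certain extensions $k_s$ of $\FF_q$.
\end{mainthm}

The main problem is whether property (D) is necessary. Usually it is.

\begin{mainthm}\label{B}
A non-collapsing Curtis-Tits or Phan amalgam over $\FF_q$ with diagram $\Gamma$ has property (D) in each of the following cases.
\begin{enumerate}
\item $q\ge4$ is even.
\item $q\ge5$ is odd, and $\Gamma$ is not a complete multipartite graph with three to seven parts.
\item $q\le3$, $\Gamma$ has no triangles and, in the Curtis-Tits case, no vertex lies on two edges of type $C_2(2)$.
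\end{enumerate}
\end{mainthm}

Theorems~\ref{A} and~\ref{B} contain the classification of~\cite{BHS}. For odd $q$, however, there are non-collapsing amalgams without property (D). We call them \emph{exotic}. Examples are found among the \emph{spin amalgams} of Definition~\ref{def:spin}, whose vertex groups act on coordinate subspaces of an $8$-dimensional orthogonal space. We show that there are no others. Put $\vep=1$ in the Curtis-Tits case and $\vep=-1$ in the Phan case.

\begin{mainthm}\label{C}
Let $q$ be odd with $q-\vep\ge6$. A Curtis-Tits or Phan amalgam over $\FF_q$ without property (D) is non-collapsing if and only if it is a spin amalgam. In that case its diagram has at most $28$ vertices.
\end{mainthm}

\begin{maincor}\label{Dcor}
Let $q=p^e$ be odd with $q-\vep\ge6$. A simply-laced diagram supports an exotic amalgam over $\FF_q$ if and only if it is complete multipartite, its parts have at most four vertices, and the number $n$ of parts satisfies $3\le n\le7$ if $4\mid q-\vep$, and $n=3$ otherwise. There are exactly $2e+1$ non-collapsing amalgams of each kind with diagram $\widetilde A_2$, and exactly one of them is exotic.
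\end{maincor}

The cases that we leave open are the diagrams for $q\le3$ not covered by Theorem~\ref{B}, and the list of exotic Curtis-Tits amalgams over $\FF_5$. As in~\cite{BHS}, we do not consider other edge types such as $G_2$.

The configuration behind the spin amalgams is classical. It is the decomposition of the Lie algebra $D_4$ into seven Cartan subalgebras (see~\cite{KT}), and related configurations of subgroups $\SL_2(q)$ are exceptional in Aschbacher's classical involution theorem~\cite{Asc}. The point of Theorem~\ref{C} is that no finiteness is assumed of the completion.

\medskip
The proof runs as follows. Section~\ref{sec:D} treats amalgams with property (D). The parametrization follows the method of~\cite{BHS}, and the completions come from coverings of the diagram, as in~\cite{Muh,BH2,BH3}. Section~\ref{sec:local} studies paths and triangles. For paths we adapt the arguments of~\cite{BS,BHS}. In a triangle, two tori in one edge group generate a subgroup that normalizes the opposite vertex group. In characteristic $2$ this forces property (D), and in odd characteristic it makes an exotic triangle rigid. In Section~\ref{sec:exotic} we enlarge an exotic amalgam inside its completion by reflections. We then show that the result is generated by a small subamalgam, which we can find in a spin group.

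\section{Curtis-Tits and Phan amalgams and their diagrams}
Throughout, $q$ is a power of the prime $p$ and $K$ is an algebraic closure of $\FF_p$. We write $\sigma$ for the involution of a quadratic field extension and $\tau$ for transpose-inverse.

\subsection{Standard pairs}
The Curtis-Tits standard pairs $(L,L_1,L_2)$ over a field $\FF_r$ are the following.
\begin{itemize}
\item[$A_2$:] $L=\SL_3(r)$. The groups $L_1,L_2\cong\SL_2(r)$ act naturally on $\langle e_1,e_2\rangle$ and $\langle e_2,e_3\rangle$ respectively, and fix the remaining basis vector.
\item[$C_2$:] $L=\Sp_4(r)$, with hyperbolic pairs $(e_1,e_3)$ and $(e_2,e_4)$. Here $L_1=\{\diag(x,x^\tau):x\in\SL_2(r)\}$, while $L_2\cong\SL_2(r)$ acts naturally on $\langle e_2,e_4\rangle$ and fixes $e_1,e_3$.
\item[$\twA_3$:] $L=\SU_4(r)$, with the same hyperbolic pairs. Here $L_1=\{\diag(x,x^{\tau\sigma}):x\in\SL_2(r^2)\}$, while $L_2\cong\SL_2(r)$ acts naturally on the basis $(e_2,\eta e_4)$, where $\eta^\sigma=-\eta\ne0$, and fixes $e_1,e_3$.
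\end{itemize}
The Phan standard pairs of type $A_2$ and $C_2$ over $\FF_q$ are obtained by intersecting the corresponding pairs over $\FF_{q^2}$ with the unitary group for which the basis is orthonormal. In them $L_1\cong L_2\cong\SU_2(q)\cong\SL_2(q)$.

The evident isomorphisms from $\SL_2$ or $\SU_2$ to $L_i$ are the \emph{standard identification maps}. We call $L_1$ \emph{short} in types $C_2$ and $\twA_3$. In all other cases $L_i$ is \emph{long}.

\subsection{Amalgams}
A \emph{diagram} $\Gamma$ is a finite connected simple graph with at least two vertices, labelled as follows. Each vertex $i$ carries a field $\FF_{q_i}$, and each edge carries a type of standard pair compatible with these fields, with its short end marked. The diagram is \emph{over} $\FF_q$ if $q=\min q_i$.

A Curtis-Tits (resp.\ Phan) \emph{amalgam} $\amG$ with diagram $\Gamma$ consists of groups $G_i$, $G_{i,j}$ and injections $g_{i,j}\colon G_i\to G_{i,j}$. For an edge $\{i,j\}$ the images of $G_i$ and $G_j$ form a standard pair of the given type in $G_{i,j}$. For a non-edge $G_{i,j}=G_i\times G_j$. Isomorphisms are type preserving, so they are given by isomorphisms of the vertex groups that extend to the groups $G_{i,j}$.

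A \emph{completion} is a compatible family of homomorphisms from these groups to a group $G$. We call $\amG$ \emph{non-collapsing} if it has a completion whose kernel on each $G_{i,j}$ is central. For $q\ge4$ the vertex and edge groups are quasi-simple, so this just says that there is a non-trivial completion.

Let $\{i,j\}$ be an edge, and view $G_i$ as a matrix group through the standard identification map of this edge. Write $h_i(t)=\diag(t,t^{-1})$, and let $H_i^j$ be the group of diagonal matrices in $G_i$. We call the automorphisms in $\PGL_2(q_i)\le\Aut(G_i)$ \emph{linear}. The diagonal automorphisms form a torus $T_i^j\le \PGL_2(q_i)$ of order $q_i-\vep$. In the Curtis-Tits case let $X_i^+$ and $X_i^-$ be the upper and lower unitriangular root groups. The \emph{frame} $F_i^j$ is $\{X_i^+,X_i^-\}$ in the Curtis-Tits case and $H_i^j$ in the Phan case. For $q\ge4$, each of $F_i^j$, $H_i^j$, $T_i^j$ determines the other two.

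\begin{definition}
The amalgam $\amG$ has \emph{property (D)} if, for every vertex $i$, the frame $F_i^j$ does not depend on the neighbour $j$.
\end{definition}

\section{Background on groups of Lie type}
\subsection{Automorphisms of standard pairs}
The first lemma shows in particular that frames are intrinsic.

\begin{lemma}\label{lem:pair}
Let $\{i,j\}$ be an edge.
\begin{enumerate}
\item $H_i^j=N_{G_i}(G_j)$.
\item The element $h_i(t)$ acts on $G_j$ as $\diag(t^{-m},1)$. Here $m=1$ if $i$ is long, and $m=2$ or $q_j+1$ if $i$ is short in type $C_2$ or $\twA_3$ respectively.
\item In the Curtis-Tits case, the only commuting pairs of root groups of $G_i$ and $G_j$ are $(X_i^+,X_j^-)$ and $(X_i^-,X_j^+)$.
\item If $i$ is long and $n\in G_j$ is antidiagonal, then $h_i(t)^n=h_i(t)h_j(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $j$ is long, an element of $G_i$ that normalizes $G_j$ preserves the commutator space of $G_j$. If $j$ is short, it preserves the $G_j$-submodules generated by $e_1$ and by $e_3$. In both cases it is diagonal. The rest is matrix multiplication. For (3) one finds that unipotent elements $x\in G_i$, $y\in G_j$ commute only if $x_{12}y_{12}=x_{21}y_{21}=0$.
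\end{proof}

The stabilizer of the frame in $\Aut(G_i)$ is $T_i^j\rtimes C_i$. Here $C_i=\Aut(\FF_{q_i})\times\langle\tau\rangle$ in the Curtis-Tits case and $C_i=\Aut(\FF_{q^2})$ in the Phan case. For an edge $f=\{i,j\}$ let $C_f$ be the smaller of $C_i$ and $C_j$. Both groups map onto $C_f$ by restriction.

\begin{lemma}\label{lem:ext}
Let $f=\{i,j\}$ be an edge with $i$ long. Automorphisms $\phi_i,\phi_j$ of $G_i,G_j$ extend to $G_{i,j}$ if and only if they preserve the frames and have the same image in $C_f$. For $q\ge5$, the images agree if and only if $(\phi_i,\phi_j)$ is compatible with the action of $H_i^j$ on $G_j$.
\end{lemma}
\begin{proof}
In types $A_2$, $C_2$, $\twA_3$ respectively, the matrices
\[
\diag(x,1,y^{-1}),\qquad \diag(xy,y,x^{-1},1),\qquad \diag(xy,y,x^{-\sigma},1)
\]
act on $L_1$ as $\diag(x,1)$ and on $L_2$ as $\diag(y,1)$. So all of $T_i^j\times T_j^i$ extends. (For $C_2$ this is more than is obtained in~\cite{BHS}, and it matters when multiple edges meet.) Field automorphisms and $\tau$, applied to $L$, provide the remaining pairs.

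Conversely, a pair that extends preserves the frames by Lemma~\ref{lem:pair}. By the first paragraph we may assume that $\phi_i=1$ and $\phi_j\in C_j$. Then $\phi_j$ is a field automorphism, by Lemma~\ref{lem:pair}(3) in the Curtis-Tits case. It commutes with the action of $H_i^j$, so it is trivial in $C_f$ by Lemma~\ref{lem:pair}(2). The last claim holds because $C_f$ acts faithfully on $H_i^j$ when $q\ge5$.
\end{proof}

\subsection{Some subgroups}
We use Dickson's theorem (see~\cite[II.8.27]{Hup}). It says that a subgroup of $\PGL_2(q)$ fixes a point of the projective line over $\FF_q$, or normalizes a torus, or is one of $A_4$, $S_4$, $A_5$, $\PSL_2(q_0)$, $\PGL_2(q_0)$ for a subfield $\FF_{q_0}$.

A non-trivial element of a torus determines the two fixed points of that torus on $\mathbb P^1(K)$. So distinct tori meet trivially. For odd $q$, call two tori \emph{harmonic} if their involutions are distinct and commute. Harmonic tori have no common fixed point.

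\begin{lemma}\label{lem:harm}
Let $q\ge5$ be odd and let $T\le\PGL_2(q)$ be a torus of order $q-\vep$.
\begin{enumerate}
\item The tori of order $q-\vep$ that are harmonic to $T$ are conjugate under $T$.
\item At most three such tori, counting $T$, are pairwise harmonic, and at most two if $4\nmid q-\vep$.
\item Let $q-\vep\ge6$, let $T'$ be one of the tori in (1), and let $S\le T'$ have index at most $2$. Then $\langle T,S\rangle=\PGL_2(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The involution of a torus lies in $\PSL_2(q)$ exactly when $4$ divides the order of the torus. The set $N(T)\setminus T$ consists of two $T$-classes of involutions, one inside and one outside $\PSL_2(q)$. This gives (1). Commuting involutions generate at most a four-group, and a four-group meets $\PSL_2(q)$ non-trivially. This gives (2). By Dickson's theorem, a proper subgroup containing $T$ in (3) fixes a point or normalizes $T$. Since $|S|\ge3$, it cannot contain $S$.
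\end{proof}

Two harmonic split tori of $\PGL_2(q^2)$ may be assumed to fix $\{0,\infty\}$ and $\{\pm1\}$. So for $q\ge7$ their subgroups of order $q-1$ generate a subfield subgroup $\PGL_2(q)$.

\begin{lemma}\label{lem:irr}
Let $p=2$, and let $N$ be a finite irreducible subgroup of $\SL_3(K)$ or $\Sp_4(K)$ that is generated by elements of odd order. In the second case assume that $N$ preserves no quadratic form polarizing to the symplectic form. Then $N$ has no quotient $\SL_2(2^m)$ with $m\ge2$.
\end{lemma}
\begin{proof}
We use the lists of maximal subgroups in~\cite[Chapter 8]{BHR}. Suppose that there is such a quotient.

For even $r$, a maximal subgroup of $\SL_3(r)$ or $\SU_3(r)$ is reducible, or soluble, or the normalizer of a smaller group of one of these two types, or $3\cdot A_6$. The last term $N_0$ of the derived series of $N$ has the same quotient, and it is irreducible by Clifford's theorem. Take a smallest group $\SL_3(r)$ or $\SU_3(r)$ containing a conjugate of $N_0$. As $A_5$ has no irreducible module of dimension $3$, the group $N_0$ is $\SL_3(r)$, $\SU_3(r)$ or $3\cdot A_6$. This is a contradiction.

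For even $r\ge4$, a maximal subgroup of $\Sp_4(r)$ is parabolic or is one of $\Sp_2(r)\wr2$, $\Sp_2(r^2){:}2$, $\mathrm O_4^\pm(r)$, $\Sp_4(r_0)$, $\Sz(r)$. In $\Sp_4(2)\cong S_6$, every subgroup $A_5$ lies in $\Sp_2(4){:}2$ or $\mathrm O_4^-(2)$. Our hypotheses exclude the parabolic and orthogonal groups. They also exclude $\Sp_2(r)\wr2$ and $\Sp_2(r^2){:}2$, which have reducible subgroups of index $2$. So $N$ is some $\Sp_4(r)$, or $A_6$, or lies in a Suzuki group and has order prime to $3$. This is again a contradiction.
\end{proof}

\section{Classification of amalgams with property (D)}\label{sec:D}
Let $\amG$ have property (D). Identify each $G_i$ with a matrix group so that its frame is the standard one. Then $g_{i,j}$ is the standard identification map preceded by an automorphism $\delta_{i,j}$ that preserves the frame. By Lemma~\ref{lem:ext} we may assume that $\delta_{i,j}\in C_i$. Orient the edges, and for $f=(i,j)$ put $\theta_f=\delta_{i,j}\delta_{j,i}^{-1}$, computed in $C_f$.

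\begin{theorem}\label{thm:D}
Let $\Theta$ be a spanning tree of $\Gamma$ that maximizes $\sum_{f\in\Theta}|C_f|$. Every amalgam with diagram $\Gamma$ and property (D) is isomorphic to one with $\theta_f=1$ for all $f\in\Theta$. The remaining $\theta_f$ give a bijection between the isomorphism classes and $\prod_{f\notin\Theta}C_f$.
\end{theorem}
\begin{proof}
Every element of $\prod_fC_f$ occurs as $\theta$. By Lemma~\ref{lem:ext}, two amalgams are isomorphic exactly when their invariants differ by $(c_ic_j^{-1})_{f=(i,j)}$ for some $c_i\in C_i$. The maps $C_i\to C_f$ are onto, so we can trivialize $\theta$ along $\Theta$ one edge at a time.

Now suppose that $c_ic_j^{-1}$ is trivial on all edges of $\Theta$, and let $f=(u,v)\notin\Theta$. By the choice of $\Theta$, each edge $f'$ on the path in $\Theta$ from $u$ to $v$ has $|C_{f'}|\ge|C_f|$. Hence $C_{f'}$ maps onto $C_f$, and so $c_u$ and $c_v$ agree in $C_f$.
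\end{proof}

\begin{theorem}\label{thm:exist}
Every amalgam with property (D) is non-collapsing.
\end{theorem}
\begin{proof}
We build a Dynkin diagram $\widetilde\Gamma$ on the pairs $(i,c)$ with $c\in C_i$. For an edge $f=\{i,j\}$ and $\gamma\in C_f$, take the pairs $(i,c)$ and $(j,c')$ for which $c\delta_{i,j}^{-1}$ and $c'\delta_{j,i}^{-1}$ map to $\gamma$. There is one over each end of $f$, except that there are two over the short end in type $\twA_3$. Join them to form a diagram $\Gamma_{f,\gamma}$ of type $A_2$, $C_2$ or $A_3$, according as $f$ has type $A_2$, $C_2$ or $\twA_3$.

Let $G$ be the simply connected Kac-Moody group over $K$ with diagram $\widetilde\Gamma$~\cite{Tit}. It comes with maps $\varphi_x\colon\SL_2(K)\to G$ for $x\in\widetilde\Gamma$. On every subdiagram of finite type, these extend to a homomorphism with central kernel from the simply connected Chevalley group of that type. Define
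\[
G_i\to G,\qquad g\mapsto\prod_{c\in C_i}\varphi_{(i,c)}(c(g)).
\]
The factors commute. If $i,j$ are not adjacent, the images of $G_i$ and $G_j$ commute and we obtain a map on $G_i\times G_j$ with central kernel.

Over an edge $f=\{i,j\}$ lies the disjoint union of the diagrams $\Gamma_{f,\gamma}$. The group $G_{i,j}$ embeds naturally in $\SL_3(K)$, $\Sp_4(K)$ or $\SL_4(K)$. After reordering and rescaling the basis, this embedding carries each standard identification map to a fundamental map $\varphi_x$. The one exception is the short end in type $\twA_3$, where we get $g\mapsto\varphi_x(g)\varphi_{x'}(g^\sigma)$. Precede the embedding by an automorphism of $G_{i,j}$ that induces $\gamma$, as provided by Lemma~\ref{lem:ext}. On $G_i$ and $G_j$ we then obtain exactly the factors indexed by $\Gamma_{f,\gamma}$. The product over all $\gamma$ is the required map on $G_{i,j}$, and its kernel is central.
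\end{proof}

This proves Theorem~\ref{A}.

\section{Paths and triangles}\label{sec:local}
From now on $\amG$ is non-collapsing. We fix a completion $G$ with central kernels and use $G_i$, $G_{i,j}$, $H_i^j$ also for the images in $G$. The kernels have order prime to $p$, so Lemma~\ref{lem:pair} remains valid there.

\subsection{Paths}
\begin{lemma}\label{lem:orient}
Let $q\ge4$, or $q=3$ in the Phan case, and let $\{j,k\}$ be an edge. Suppose that $g\in G$ normalizes $G_j$ and $G_k$ and induces linear automorphisms on them. Then either $g$ induces elements of $T_j^k$ and $T_k^j$, or it inverts both of these tori.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pair}(1), $g$ normalizes both tori. On each vertex group it therefore lies in the torus or inverts it. Say that $k$ is long. Then $H_k^j$ has order at least $3$ and embeds in $T_j^k$, compatibly with $g$. So $g$ inverts one torus exactly when it inverts the other.
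\end{proof}

\begin{lemma}\label{lem:path}
Let $i,k$ be non-adjacent neighbours of $j$. Then $F_j^i=F_j^k$, unless possibly both edges are Curtis-Tits edges of type $C_2(2)$.
\end{lemma}
\begin{proof}
Under the hypothesis of Lemma~\ref{lem:orient}, some $h\in H_i^j$ acts non-trivially on $G_j$. As $h$ centralizes $G_k$, it induces an element of $T_j^k$. Hence $T_j^i=T_j^k$. The group $\SU_2(2)$ has only one frame.

For Curtis-Tits amalgams with $q\le3$ we repeat the argument of~\cite{BHS}. Say that $\{i,j\}$ is not of type $C_2(2)$, and suppose that $X\in F_j^k\setminus F_j^i$. By~\cite[Lemma 4.1]{BHS}, a root group of $G_j$ outside $F_j^i$ generates $G_{i,j}$ together with $G_i$. Some root group of $G_k$ commutes with $X$. It also commutes with $G_i$, and hence with $G_j$. This contradicts Lemma~\ref{lem:pair}(3).
\end{proof}

This proves Theorem~\ref{B}(3). From now on $q\ge4$.

\subsection{Triangles}
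Call a vertex $j$ of a triangle $\{i,j,k\}$ \emph{twisted} if $T_j^i\ne T_j^k$. Call the triangle \emph{exotic} if it has a twisted vertex. By Lemma~\ref{lem:path}, property (D) holds exactly when there are no exotic triangles.

\begin{proposition}\label{prop:odd}
Let $q$ be odd. At each vertex of an exotic triangle the two tori are harmonic. Moreover, each vertex is long on both of its edges or short on both.
\end{proposition}
\begin{proof}
The central involution $z_i$ of the vertex group at $i$ lies in every $H_i^j$. It induces the involution of $T_j^i$ on $G_j$ if $i$ is long on $\{i,j\}$, and it centralizes $G_j$ otherwise. Applying Lemma~\ref{lem:orient} to $z_i$ gives the following.
\begin{itemize}
\item[$(*)$] If $i$ is long on $\{i,j\}$ and $j$ is twisted, then $i$ is long on $\{i,k\}$, and the tori are harmonic both at $j$ and at $k$.
\end{itemize}
Suppose that the hypothesis of $(*)$ holds for no labelling of the triangle, and let $j$ be twisted. Then $j$ is long on both of its edges, so $i$ and $k$ are not twisted. The group $H_k^i=H_k^j$ normalizes $G_i$ and $G_j$, and it acts on $G_i$ within $T_i^k=T_i^j$. By Lemma~\ref{lem:orient} it acts on $G_j$ within $T_j^i$. It also acts non-trivially within $T_j^k$, which is impossible as $j$ is twisted.

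So $(*)$ applies to some pair $(i,j)$. One of $j,k$ is long on $\{j,k\}$, and a second application of $(*)$ shows that the tori at $i$ are harmonic. Now all vertices are twisted, and the last claim follows from $(*)$.
\end{proof}

\begin{proposition}\label{prop:even}
If $q\ge4$ is even, there are no exotic triangles.
\end{proposition}
\begin{proof}
Let $\{1,2,3\}$ be an exotic triangle. If $i$ is not twisted, then $H_i^j=H_i^k$ normalizes $G_j$ and $G_k$. It has odd order, so it acts on them within $T_j^k$ and $T_k^j$, and neither $j$ nor $k$ is twisted. Hence all three vertices are twisted.

\smallskip\noindent\emph{Case 1: the two tori at some vertex have a common fixed point.}
This happens only in the Curtis-Tits case. Say that $F_1^2\cap F_1^3=\{X_1\}$. For $j=2,3$ let $X_j\in F_j^1$ be the root group that commutes with $X_1$, and put $B_j=N_{G_j}(X_j)=X_jH_j^1$. The group $R=\langle B_2,B_3\rangle\le G_{2,3}$ normalizes $X_1$ and acts on it by scalars. Thus perfect subgroups and $2$-elements of $R$ centralize $X_1$, whereas $H_2^1$ and $H_3^1$ do not. Since $B_j$ is maximal in $G_j$, we get $R\cap G_j=B_j$.

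We claim that $X_2\in F_2^3$ and $X_3\in F_3^2$. If $X_3\in F_3^2$, then $H_3^2\le R$ normalizes $R\cap G_2=B_2$, and so $X_2\in F_2^3$. The converse holds by symmetry. Suppose then that both statements fail, and let $3$ be long on $\{2,3\}$. Then $X_3$ is a group of transvections in the natural module of $G_{2,3}$.

We show that $R$ contains a long root group $Y$ opposite to $X_3$. In type $A_2$ we may take $Y=X_2$: its centre is off the axis of $X_3$, and vice versa. In the other types the centre of $X_3$ is spanned by $w=\lambda e_2+\mu e_4$ with $\lambda\mu\ne0$. The group $B_2$ is the stabilizer of a point $\langle e_1+\kappa e_2\rangle$ with $\kappa\ne0$. So it contains
\[
x=\begin{pmatrix}0&t/\kappa\\ \kappa/t&t+t^{-1}\end{pmatrix}\qquad(t\ne0,1).
\]
The inner product of $xw$ and $w$ is a non-zero multiple of $t+t^{-1}$. Hence we may take $Y=xX_3x^{-1}$.

The unipotent radical $U$ of $N_{G_{2,3}}(X_3)$ is transitive on the long root groups opposite to $X_3$. So $\langle X_3,Y\rangle=G_3^u$ for some $u\in U$. For $h\in H_3^1$, the element $h^u$ lies in this perfect subgroup of $R$, and $h^{-1}h^u\in U\cap R$. Hence $h$ centralizes $X_1$. This contradiction proves the claim.

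Thus $X_j$ is the common member of the two frames at $j$, for every $j$. The same argument at the vertex $2$ shows that $X_2$ commutes with $X_3$. So $E=X_1X_2X_3$ is an elementary abelian $2$-group. The group $H_1^2\le X_1H_1^3$ normalizes each $X_j$ and fixes no non-trivial element of it. By coprime action, $C_E(H_1^2)=1$.

Choose $h_2\in H_2^1$ and $h_3\in H_3^1$ acting non-trivially on $G_1$. Since $h_2\in X_2H_2^3$ and $h_3\in X_3H_3^2$, we have $[h_2,h_3]=x_2x_3$ with $x_j\in X_j$. On $G_1$, the elements $h_2,h_3$ act as affine maps with different fixed points. So their commutator acts as some $x_1\in X_1$ with $x_1\ne1$. Now $x_1x_2x_3\in C_E(G_1)=1$, that is, $x_2=x_1x_3$.

For $j=2,3$, the $G_1$-conjugates of $X_j$ generate a $2$-group $U_j$, because they lie in a unipotent radical of $G_{1,j}$. But modulo $U_3$, the $G_1$-conjugates of $x_2=x_1x_3$ generate $G_1$. This is a contradiction.

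\smallskip\noindent\emph{Case 2: at no vertex do the tori have a common fixed point.}
Two of the three fields are equal. So we may assume that $\{1,2\}$ has type $A_2$ or $C_2$, with $1$ short in the latter case. Let $N=\langle H_1^3,H_2^3\rangle$, taken in the matrix group $G_{1,2}$. It acts on $G_3$, and its two generating subgroups induce non-trivial groups of odd order without a common fixed point. By Dickson's theorem, $N$ has a quotient $\SL_2(2^m)$ with $m\ge2$. It remains to check that $N$ satisfies the hypotheses of Lemma~\ref{lem:irr}.

Take non-trivial $x\in H_1^3$ and $y\in H_2^3$. As $2\times2$ matrices, neither has a coordinate axis as an eigenline. In type $A_2$ each has three distinct eigenvalues. They have no common eigenline, and the same holds on the dual space. So $N$ is irreducible.

In type $C_2$ the eigenspaces of $y$ are $\langle e_1,e_3\rangle$ and two lines $\langle e_2+\lambda e_4\rangle$ with $\lambda\ne0$. We have $x_{12}x_{21}\ne0$, and $x_{11}\ne x_{22}$ because $x$ has non-zero trace. Let $W\ne0$ be an invariant subspace. It is a sum of $y$-eigenspaces of $W$. As $x$ moves every non-zero vector of $\langle e_1,e_3\rangle$ out of that space, $W$ contains an eigenvector $w=e_2+\lambda e_4$. It then contains the two components
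\[
x_{12}e_1+\lambda x_{21}e_3\quad\text{and}\quad x_{22}e_2+\lambda x_{11}e_4
\]
of $xw$. Thus $\dim W\ge3$. The same applies to $W^\perp$ unless it is zero, so $N$ is irreducible.

Finally, let $Q$ be an invariant quadratic form polarizing to the symplectic form. It vanishes on the two eigenvectors $e_1+\kappa e_2$ of $x$. Since $Q(e_1+\kappa e_2)=Q(e_1)+\kappa^2Q(e_2)$, we get $Q(e_2)=0$. But the only singular lines in $\langle e_2,e_4\rangle$ are the eigenlines of $y$. So there is no such $Q$, and Lemma~\ref{lem:irr} gives a contradiction.
\end{proof}

This proves Theorem~\ref{B}(1).

\section{Classification of exotic amalgams}\label{sec:exotic}
In this section $q\ge5$ is odd.

\subsection{Spin amalgams}
Let $(V,Q)$ be a non-degenerate quadratic space over $\FF_q$ with an orthogonal basis $(e_x)$ indexed by $x\in\FF_2^3$. We read the indices as the binary numbers $0,\dots,7$. For $U\subseteq\FF_2^3$ put $V_U=\langle e_x:x\in U\rangle$. A \emph{block} is one of the $14$ affine planes of $\FF_2^3$. The \emph{coordinate subgroups} of $\Spin(V)$ with \emph{support} $U$ are the following.
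\begin{itemize}
\item \emph{Long:} the two factors $\SL_2(q)$ of $\Spin(V_U)$, if $U$ is a block and $V_U$ has plus type.
\item \emph{Short:} $\Spin(V_U)\cong\SL_2(q)$, if $|U|=3$. In the Curtis-Tits case also $\Spin(V_U)\cong\SL_2(q^2)$, if $U$ is a block and $V_U$ has minus type.
\end{itemize}

Each parallel class of four lines of $\FF_2^3$ splits $V$ into four planes, and so defines a maximal torus of $\Spin(V)$. Its root subgroups $\SL_2$ are the factors on the six blocks that are unions of two of these lines.

Let $X$ be long with support $U$, and let $Y$ have support $U'$ with $|U\cap U'|=2$. Use the torus defined by the line $U\cap U'$. In $\Spin(V_{U\cup U'})$, the groups $X,Y$ belong to a pair of roots forming a base of type $A_2$, $B_2$ or ${}^2\!D_3$. If $V_{U\cap U'}$ is hyperbolic, they form a Curtis-Tits standard pair of type $A_2$, $C_2$ or $\twA_3$ respectively. If it is anisotropic and $Y\cong\SL_2(q)$, the Frobenius map negates the roots and they form a Phan standard pair. In both cases the torus of $X$ that normalizes $Y$ acts on $V_{U\cap U'}$ as $\SO(V_{U\cap U'})$.

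\begin{definition}\label{def:spin}
A set of coordinate subgroups is \emph{admissible} if any two of its members satisfy one of the following.
\begin{enumerate}
\item Their supports are disjoint.
\item They are the two long subgroups on one block.
\item At least one is long, and their supports meet in a pair $\{x,y\}$ such that $V_{xy}$ has type $\vep$.
\end{enumerate}
The members commute in cases (1) and (2) and form a standard pair in case (3). A \emph{spin amalgam} is an amalgam isomorphic to one defined by an admissible set with connected diagram.
\end{definition}

A spin amalgam is non-collapsing, since it has a completion in $\Spin(V)$.

\begin{example}\label{ex:model}
Choose $\lambda$ so that the binary form $\langle1,\lambda\rangle$ has type $\vep$. Let $Q(e_x)=\lambda^{|x|}$, where $|x|$ is the number of non-zero coordinates of $x$. Take long subgroups on $0123$ and $0145$. On the block $0246$ add one of the following:
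\begin{itemize}
\item one or two long subgroups;
\item the short subgroup with support $024$;
\item in the Curtis-Tits case, the short subgroup with support $0246$, after multiplying $Q(e_6)$ by a non-square.
\end{itemize}
Optionally do the same on $1357$, using $135$ and $Q(e_7)$. The resulting set is admissible. It is exotic, because the subgroup on $0123$ has one distinguished torus rotating $V_{01}$ and another rotating $V_{02}$.
\end{example}

\subsection{The diagram of an exotic amalgam}
A \emph{system} in a group is the set of images of the vertex groups of an amalgam (of the fixed kind $\vep$) in a non-trivial completion. We denote its members by $G_x$, or simply by $x$. The groups involved are quasi-simple, and automorphisms of their central quotients lift. So a system determines its amalgam up to isomorphism. A homomorphism that is non-trivial on some member maps a system bijectively to a system with the same amalgam.

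We call the torus $T_x^y$ the \emph{colour} of $y$ at $x$.

\begin{proposition}\label{prop:shape}
Let $\Sigma$ be an exotic system.
\begin{enumerate}
\item The diagram is complete multipartite; we call its parts \emph{classes}. The colour of $y$ at $x$ depends only on $x$ and the class of $y$.
\item Each member is long on all its edges or short on all of them. The short members lie in a single class, and the long members have field $\FF_q$.
\item Call three classes \emph{collinear} if they form non-exotic triangles. This makes the set of classes a linear space in which each point is on two or three lines. Each line has at most three points, and there are three to seven classes.
\item Suppose that $4\nmid q-\vep$ and there are more than three classes. Then there are exactly four. Three of them are collinear, and the fourth consists of short members with field $\FF_{q^2}$.
\end{enumerate}
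\end{proposition}
\begin{proof}
If there are two colours at $x$, then by Lemma~\ref{lem:path} each edge $\{x,y\}$ lies in an exotic triangle. By Proposition~\ref{prop:odd} there are then two colours at $y$. By connectedness, every edge lies in an exotic triangle.

Let $\Delta$ be an exotic triangle and let $y\notin\Delta$ be adjacent to $x\in\Delta$. Its colour at $x$ differs from that of some $w\in\Delta$, so $\{x,w,y\}$ is an exotic triangle. Thus a vertex adjacent to one vertex of an exotic triangle is adjacent to two. Applied to $\{x,w,y\}$, this shows that every neighbour of $y$ is adjacent to $x$ or $w$. By connectedness, every vertex is adjacent to two vertices of $\Delta$. So no vertex is non-adjacent to both ends of an edge, and the diagram is complete multipartite. The rest of (1) is Lemma~\ref{lem:path}.

By Proposition~\ref{prop:odd}, edges of different colours at $x$ have $x$ long on both or short on both. Short members cannot be adjacent, and the long members are connected by edges of type $A_2$. This gives (2).

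A triangle is twisted at all of its vertices or at none. Hence the lines through the class of $x$ correspond to the colours at $x$. There are two or three colours by Lemma~\ref{lem:harm}(2). Joining the points of a line to a point outside it shows that the line has at most three points. So there are at most $1+3\cdot2$ points, which proves (3).

In (4), a class containing a member with field $\FF_q$ is on only two lines. As there are at least four points, some line has three points. Every point outside that line is on three lines, so it consists of members with field $\FF_{q^2}$. By (2) there is only one such point.
\end{proof}

This proves Theorem~\ref{B}(2). \emph{From now on $q-\vep\ge6$.} The Curtis-Tits case $q=5$ is excluded because two harmonic split tori of $\PGL_2(5)$ generate only $S_4$.

\subsection{Rigidity of triangles}
Give long members \emph{weight} $1$ and short members weight $2$.

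\begin{lemma}\label{lem:unique}
Let $\{a,v\}\cup P$ be an exotic system in which $a,v$ are long and $P$ is a class of weight at most $4$. Then its amalgam is one of those in Example~\ref{ex:model}.
\end{lemma}
\begin{proof}
Choose the example whose third class has members of the same types as $P$. The tori $H_a^x$ and $H_v^x$ do not depend on $x\in P$. By Lemmas~\ref{lem:ext} and~\ref{lem:harm}(1), we can identify the matrix group $G_{a,v}$ in the two amalgams so that these tori agree. We may take their eigenlines to be $\langle e_1\pm e_2\rangle$ and $\langle e_2\pm e_3\rangle$ in the respective $2$-spaces. They then preserve the form $x_1^2-x_2^2+x_3^2$, and they are harmonic tori in its group $\SO_3(q)\cong\PGL_2(q)$. By Lemma~\ref{lem:harm}(3) they generate this group, which we call $N$.

For $x\in P$, the group $N$ acts on $G_x$, and the two tori act faithfully inside harmonic tori. Hence $N$ acts faithfully, as $\PGL_2(q_x)$ or as a subfield subgroup of it. The same is true in the example, and every automorphism of $\PGL_2(q)$ extends to $G_x$. So there is an $N$-equivariant isomorphism from $G_x$ to its counterpart. By Lemma~\ref{lem:ext} it extends to $G_{a,x}$ and $G_{v,x}$.
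\end{proof}

\begin{lemma}\label{lem:norm}
Let $\{u,w,x\}$ and $\{u,w,y\}$ be exotic systems in one group, with $H_u^x=H_u^y$ and $H_w^x=H_w^y$. Suppose that $H_x^u$ normalizes $G_y$ and $H_y^u$ normalizes $G_x$. Then $G_x$ and $G_y$ are equal or commute.
\end{lemma}
\begin{proof}
The group $N=\langle H_u^x,H_w^x\rangle$ normalizes $G_x$ and $G_y$. One of $u,w$ is long, so $N$ induces $\PGL_2(q)$ on $G_x$ by Lemma~\ref{lem:harm}(3). Hence the $N$-conjugates of $H_x^u$ generate $G_x$. This follows from simplicity if $q_x=q$, and from Dickson's theorem if $q_x=q^2$. So $G_x$ normalizes $G_y$, and by symmetry $G_y$ normalizes $G_x$. Both groups are quasi-simple, and the claim follows.
\end{proof}

\subsection{Reflections}
Let $\Sigma$ be an exotic system. When an edge at $x$ is understood, $n_x$ denotes an element of $G_x$ that is antidiagonal with respect to that edge. The subgroups constructed below do not depend on this choice.

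\begin{lemma}\label{lem:refl}
Suppose that $4\mid q-\vep$, and let $u,v$ be adjacent long members. Put $G_y=G_u^{n_v}=G_v^{n_u}$. Then $\Sigma\cup\{y\}$ is a system, in which $y$ lies in the third class on the line through $u$ and $v$.
\end{lemma}
\begin{proof}
Inside $G_{u,v}$ we see that $y$ forms standard pairs with $u$ and $v$, that $H_u^y=H_u^v$ and $H_v^y=H_v^u$, and that $H_y^u\le H_u^vH_v^u$.

If $w$ is in the class of $v$, then $n_v$ normalizes $G_w$. So $(G_y,G_w)$ is conjugate to the standard pair $(G_u,G_w)$. The class of $u$ is symmetric. If $w$ is not on the line, then $H_v^w$ contains an element of order $4$, and this element inverts $H_v^u$. We may take it to be $n_v$, and the same argument applies.

Finally, let $x\in\Sigma$ be in a third class on the line, and choose $w$ off the line. The colours of $x$ and $y$ at $w$ are both harmonic to the colours of $u$ and $v$, so they coincide. The group $H_u^vH_v^u$ normalizes $G_x$. The group $H_x^u$ acts diagonally on $G_u$ and $G_v$, so it normalizes $G_y$. By Lemma~\ref{lem:norm}, $G_y$ equals $G_x$ or commutes with it.
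\end{proof}

A \emph{double} $d$ is a subset of a class of weight $2$. Thus it consists of one short member or of two long ones.

\begin{lemma}\label{lem:double}
Let $d$ be a double and let $a$ be a long member of another class. Put $n_d=\prod_{x\in d}n_x$ and $G_b=G_a^{n_d}$.
\begin{enumerate}
\item $G_b$ commutes with $G_a$.
\item $b$ forms a standard pair with each member of the class of $d$, and with each member off the line through $a$ and $d$.
\item Let $a'\ne a$ be a long member of the class of $a$. Then $G_{a'}$ equals $G_b$ or commutes with it. They are equal if some element $h_a(t)^{n_d}=h_a(t)\prod_{x\in d}h_x(t)$ acts non-trivially on $G_{a'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $w$ off the line. The amalgam on $\{a\}\cup d$ is a tree with property (D). By Theorem~\ref{thm:D} we may identify it with the one in Example~\ref{ex:model}, with $a$ on $0123$ and $d$ in $0246$. By Lemmas~\ref{lem:ext} and~\ref{lem:harm}(1), we may also assume that $H_a^w$ and the $H_x^w$, $x\in d$, are the tori that belong to the member on $0145$ in that example.

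The group $\langle G_a,G_x:x\in d\rangle$ is a central quotient of $\Spin(V_{01234})$ or $\Spin(V_{012346})$. This is clear if $d$ is short. If $d$ consists of two long members, it is the Curtis-Tits theorem~\cite{Cur} or Phan's theorem~\cite{BS} for $A_3$: for our $q$, the universal completion is $\SL_4(q)$ or $\SU_4(q)$. So we can compute in the spin group.

The element $n_d$ acts on $V_{0123}$ as a reflection. Hence $G_b$ is the other factor of $\Spin(V_{0123})$, which proves (1).

The torus $H_a^w$ induces $\SO(V_{01})$ on $V_{01}$, and $\prod_{x\in d}H_x^w$ contains $\Spin(V_{04})$. Thus $J=\langle H_a^w,\Spin(V_{04})\rangle$ normalizes $G_w$. By Lemma~\ref{lem:harm}(3), $J$ induces $\SO(V_{014})$ on $V_{014}$, and it acts on the orthogonal complement through an abelian group. As $Q(e_1)Q(e_4)$ is a square, the derived group of $J$ contains an element $g$ that negates $e_1,e_4$ and fixes the other basis vectors. This $g$ also acts on $V_{0123}$ as a reflection. So $(G_b,G_w)=(G_a,G_w)^g$ is a standard pair. The members of the class of $d$ are normalized by $n_d$, and (2) follows.

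For (3), fix $x\in d$. By Lemma~\ref{lem:path}, the members $a$, $a'$, $b$ have the same colour at $x$, and also at $w$. By Lemma~\ref{lem:pair}(4), the torus $H_b^x=(H_a^x)^{n_d}$ consists of the stated products, so it normalizes $G_{a'}$. The torus $H_{a'}^x$ centralizes $G_a$ and acts diagonally on the members of $d$, so it normalizes $G_b$. Now apply Lemma~\ref{lem:norm}.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $P$ be a class containing all short members (any class, if there are none). Then $P$ has weight at most $4$. If $P$ has a short member, every other class has at most two members. In particular $|\Sigma|\le28$.
\end{lemma}
\begin{proof}
Suppose that $P$ has weight at least $5$. Then it contains disjoint doubles $d,d'$ and a further member $y$. Choose $a,w$ so that $\{a,w,y\}$ is an exotic triangle. By Lemma~\ref{lem:double}, we may add $G_a^{n_{d'}}$ to the system $\{a,w\}\cup P$.

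By Lemma~\ref{lem:pair}, the conjugate of $h_a(t)$ under $g=n_dn_{d'}^{-1}$ is $h_a(t)\prod_{x\in d\cup d'}h_x(t)$, and it acts on $G_a$ as $\diag(t^{2-4},1)$. So $h_a(t)^{n_d}$ acts non-trivially on $G_a^{n_{d'}}$ for some $t$. Lemma~\ref{lem:double}(3) gives $G_a^{n_d}=G_a^{n_{d'}}$, that is, $g$ normalizes $G_a$.

Now $g$ centralizes $G_y$. So it normalizes $H_a^y$, and it centralizes $H_a^y$ because this torus acts faithfully on $G_y$. But for $x\in d$, the torus $H_a^y=H_a^x$ also embeds in $T_x^a$, which $g$ inverts. This is a contradiction.

Next let $s\in P$ be short and let $a\ne a'$ lie in another class. Then $h_a(t)h_s(t)$ acts on $G_{a'}$ as $h_s(t)$ does, hence non-trivially for some $t$. So $G_{a'}=G_a^{n_s}$.
\end{proof}

Call $\Sigma$ \emph{closed} if it contains
\begin{itemize}
\item[(i)] $G_u^{n_v}$ for all adjacent long $u,v$, in case $4\mid q-\vep$, and
\item[(ii)] $G_a^{n_d}$ whenever $d$ is a double whose class contains all short members, and $a$ lies in another class.
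\end{itemize}

\begin{lemma}\label{lem:closure}
Repeated use of (i) and (ii) enlarges any exotic system to a closed one, its \emph{closure}. The closure of an exotic admissible set in $\Spin(V)$ is admissible.
\end{lemma}
\begin{proof}
If (i) fails, we add a member by Lemma~\ref{lem:refl}. Suppose that (i) holds and that $G_b=G_a^{n_d}$ is missing. By Lemma~\ref{lem:double}, it only remains to compare $b$ with a member $w$ of a third class on the line through $a$ and $d$. If there is such a $w$, then $4\mid q-\vep$ by Proposition~\ref{prop:shape}(4). By (i), $G_w^{n_a}$ is a member of the class of $d$, so it forms a standard pair with $G_b$. As $n_a$ centralizes $G_b$, so does $G_w$. Hence $b$ can be added. The process stops by Lemma~\ref{lem:bound}.

In an admissible set, both operations conjugate a long coordinate subgroup by an element that normalizes the maximal torus defined by the relevant line. So they produce long coordinate subgroups. Let $X$ be such a new member, with support $U$, and let $Y$ be another member, with support $U'$. We check that the pair is admissible, knowing that it commutes or is standard.

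If $|U\cap U'|=3$, then $Y$ normalizes $X$ without centralizing it, which is impossible. If $|U\cap U'|=1$, then $|U'|=3$. In that case $X$ is centralized by the torus $\Spin(V_{U'\setminus U})$ of $Y$ but not by $Y$, contrary to Lemma~\ref{lem:pair}. If $|U\cap U'|=2$, then the pair is standard and $N_X(Y)$ has order $q-\vep$. This forces $V_{U\cap U'}$ to have type $\vep$.
\end{proof}

The exceptional case of Proposition~\ref{prop:shape}(4) needs a separate argument.

\begin{lemma}\label{lem:four}
Let $\Sigma$ be closed with four classes, and let $4\nmid q-\vep$. Let $P$ be the class of short members. Then there are $a,v,w$, one in each of the other classes, such that $\{a,v,w\}\cup P$ is a spin amalgam.
\end{lemma}
\begin{proof}
We are in the Curtis-Tits case with $q\equiv3\pmod4$. Each edge group identifies the subfields $\FF_q$ of its two vertex groups. Around an exotic triangle these identifications are consistent, because by Lemma~\ref{lem:unique} the triangle is the one in Example~\ref{ex:model}. Every edge between long members forms an exotic triangle with each member of $P$. So the identifications are consistent throughout $\Sigma$.

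Call a triangle of long members \emph{orientable} if its frames can be signed so that $X_i^+$ commutes with $X_j^-$ whenever $i\ne j$. Suppose that all these triangles are orientable. By (ii) and Lemma~\ref{lem:bound}, the long classes are pairs $\{a,a'\}$, $\{v,v'\}$, $\{w,w'\}$. Sign the frames of $a,a',v,v'$ against that of $w$. Then the sign rule holds on all edges among these five members. The element $k(t)=h_v(t)h_a(t)h_{a'}(t)$ acts on $G_{v'}$ as $\diag(t^{-2},1)$. By Lemma~\ref{lem:double}(3), applied to the double $\{a,a'\}$, it lies in $G_{v'}$. So $k(t)=h_{v'}(\pm t^{-1})$. Comparing the actions on $G_w$ gives $t^{-3}=\pm t$ for all $t\in\FF_q^*$. This is impossible, since $q\ge7$ and $q\ne9$.

So there is a non-orientable triangle $\{a,v,w\}$. In Example~\ref{ex:model} take $\lambda=-1$ and multiply both $Q(e_6)$ and $Q(e_7)$ by $-1$. Take $|P|$ of the short subgroups on $0246$ and $1357$, and add a long subgroup on $0167$. This set is admissible. Its three long members belong to roots with pairwise positive inner products, so they form a non-orientable triangle.

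Choose isomorphisms from our vertex groups to these that respect the colours and the identifications of the fields. By Lemma~\ref{lem:ext}, the only obstruction to extending them over an edge is a sign. At a long vertex, the four-group generated by the involutions of the two colours changes the signs of the two frames arbitrarily. As both triangles are non-orientable, we can thus remove the obstructions on the edges of $\{a,v,w\}$.

At $s\in P$, the three edges have frames $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm\sqrt{-1}\}$ in suitable coordinates. The automorphism $\sigma$ is trivial on $\FF_q$ and changes the sign of the third frame only. Together with the four-group it realizes all sign changes. This removes the remaining obstructions.
\end{proof}

\subsection{Classification of exotic amalgams over odd fields}
\begin{proof}[Proof of Theorem~\ref{C}]
We have seen that spin amalgams do not collapse. Conversely, take an exotic amalgam with a non-trivial completion $G$, and let $\Sigma$ be the closure of its system. By Lemma~\ref{lem:bound} we have $|\Sigma|\le28$. It suffices to show that the amalgam of $\Sigma$ is a spin amalgam.

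Let $P$ be the class containing the short members or, if there are none, a largest class. In the situation of Lemma~\ref{lem:four}, let $\Sigma_0=\{a,v,w\}\cup P$. Otherwise choose $a,v$ forming exotic triangles with the members of $P$, and let $\Sigma_0=\{a,v\}\cup P$. By Lemmas~\ref{lem:unique}, \ref{lem:bound} and~\ref{lem:four}, the amalgam $\amG_0$ of $\Sigma_0$ is a spin amalgam.

We claim that the closure $\Sigma_1\subseteq\Sigma$ of $\Sigma_0$ equals $\Sigma$. First we show that $\Sigma_1$ meets every class. If $4\nmid q-\vep$, then $\Sigma_0$ already does. If $4\mid q-\vep$, then three non-collinear long members produce long members of seven classes under (i). This settles the case where $P$ contains a long member. If it does not, it shows that all long members of $\Sigma$ lie on the line through $a$ and $v$, and $\Sigma_1$ meets the three classes on that line.

Next let $x\in\Sigma_1\setminus P$. If $P$ contains a short member, then (ii) gives a second member of $\Sigma_1$ in the class of $x$. This fills the class, by Lemma~\ref{lem:bound}. Otherwise fix $y\in P$. The groups $G_x$ and $G_x^{n_yn_{y'}}$, for $y'\in P\setminus\{y\}$, commute pairwise by Lemma~\ref{lem:double}(1). So they are $|P|$ distinct members of the class of $x$, and they fill it by the choice of $P$. This proves the claim.

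Let $\widetilde G$ be the universal completion of $\amG_0$, and let $\widetilde\Sigma$ be the closure of the system of $\amG_0$ in $\widetilde G$. There are homomorphisms from $\widetilde G$ to $G$ and to $\Spin(V)$ that are non-trivial on the members, and they commute with the operations (i) and (ii). The first maps $\widetilde\Sigma$ onto $\Sigma$. The second maps it onto an admissible set, by Lemma~\ref{lem:closure}. These three systems have the same amalgam, which is therefore a spin amalgam.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Dcor}]
The conditions on the diagram are necessary by Proposition~\ref{prop:shape} and Lemma~\ref{lem:bound}. If $4\mid q-\vep$, take $Q(e_x)=1$ for all $x$. Then all $28$ long coordinate subgroups form an admissible set, with seven classes of size four. For any $q$, use the form $Q(e_x)=\lambda^{|x|}$ of Example~\ref{ex:model}. The $12$ long subgroups on the six faces of the cube $\FF_2^3$ then form an admissible set, with three classes of size four. Subsets meeting three non-collinear classes give all the stated diagrams. The count for $\widetilde A_2$ follows from Theorem~\ref{A} and Lemma~\ref{lem:unique}.
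\end{proof}

\end{document}
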